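\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{times}
\usepackage[T1]{fontenc}

\newcommand\pri{\mathsf{pri}}
\newcommand\lev{\mathsf{lev}}
\newcommand\bd{\mathsf{bd}}
\newcommand\dom{\mathsf{dom}}
\newcommand\first{\mathsf{first}}
\newcommand\tight{\mathsf{tight}}
\newcommand\id{\mathsf{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\qed{\hfill$\Box$}
\newenvironment{proof}{\noindent\textbf{Proof. }}{\nopagebreak\qed\medskip}
\newenvironment{proofidea}{\noindent\textit{Proof idea. }}{\medskip}

\begin{document}
\title{Exact Bounds for Complementing Parity Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the exact worst-case number of states needed to complement a nondeterministic parity automaton to a nondeterministic B\"uchi automaton, both with acceptance on transitions. The result holds for every number $n$ of states and every range of at least two priorities. The best previous bounds left a factor of $4n+1$ open. Our method also closes the $O(n^2)$ gap for classical, state-based B\"uchi complementation: the worst case is $(1+O(1/n))\,(n+1)!\big/\big((2+\varphi)^3(\ln\varphi)^{n+2}\big)$ states, where $\varphi$ is the golden ratio.
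\end{abstract}

\section{Introduction}

How many states does it take to complement an $\omega$-automaton? The question is as old as these automata, and it matters in verification, where language inclusion is tested by complementing a specification. For automata on finite words the answer is exactly $2^n$. For $\omega$-automata, upper and lower bounds have approached each other for decades without meeting.

B\"uchi's original procedure \cite{Buc62} is doubly exponential. Sistla, Vardi, and Wolper \cite{SVW87} reduced the cost to $2^{O(n^2)}$. In 1988, Safra's determinisation \cite{Saf88} and Michel's lower bound of $n!$ \cite{Mic88} placed it in $n^{\Theta(n)}$.

Further progress came from rankings. Kupferman and Vardi \cite{KV01} certify rejection by ranking the vertices of the graph of all runs, and they check the certificate with the breakpoint construction of Miyano and Hayashi \cite{MH84}. Friedgut, Kupferman, and Vardi \cite{FKV06} observed that \emph{tight} rankings suffice, that is, rankings whose maximum is odd and which use every smaller odd number. Let $\tight(n)$, roughly $(0.76n)^n$, be the number of tight rankings of $n$ states. Yan's lower bound \cite{Yan08} and Schewe's construction \cite{Sch09} place state-based B\"uchi complementation between $\Omega(\tight(n-1))$ and $O(\tight(n+1))$. These bounds are a factor $\Theta(n^2)$ apart. Later work, such as \cite{AU18}, also meets Yan's bound only up to a polynomial factor; see \cite{AHLLM26} for a recent account.

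For parity automata with state-based acceptance, Cai and Zhang \cite{CZ11} proved a $2^{O(n\log n)}$ upper bound. The work closest to ours is that of Schewe and Varghese \cite{SV14}, who treat acceptance on transitions. Their lower bound counts \emph{flattened nested history trees}. Their construction adds a marker to these trees to keep track of breakpoints, and they bound the ratio between the two counts by $4n+1$. In both lines of work, the lower bound accounts for the rankings or trees, but not for the breakpoint information attached to them.

\medskip
\noindent\textbf{Contribution.}\hspace{1ex}%
We show that the breakpoint information is needed, and we count it exactly. For a range $\Pi$ of priorities, we define an explicit number $N(n,\Pi)$ and prove the following (Theorem~\ref{thm:exact}).
\begin{quote}
Every parity automaton with $n$ states and priorities in $\Pi$ can be complemented to a B\"uchi automaton with $N(n,\Pi)$ states, and some such automaton cannot be complemented to one with fewer states.
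\end{quote}
For fixed $\Pi$ with largest even priority $e\geq2$, we show (Theorem~\ref{thm:growth}) that
\[
N(n,\Pi)=\Theta\big((n+1)!\,\rho_e^{-n}\big),\qquad\text{where}\quad
\rho_e=-\ln\Big(2\cos\frac{\pi}{e+3}-1\Big).
\]
This exceeds the lower bound of \cite{SV14} by a factor $\Theta(n)$.

We then apply the method to state-based B\"uchi automata and determine their complementation cost up to a factor $1+O(1/n)$ (Theorem~\ref{thm:state}). This raises Yan's bound by a factor $\Theta(n^2)$, and shows that Schewe's upper bound has the right order. Throughout, we count states and place no restriction on the size of the alphabet.

\section{Preliminaries}

A \emph{parity automaton} $\mathcal P=(Q,\Sigma,I,T,\pri)$ has a finite set $Q$ of states, a finite alphabet $\Sigma$, a non-empty set $I\subseteq Q$ of initial states, transitions $T\subseteq Q\times\Sigma\times Q$, and priorities $\pri:T\to\Pi$. A \emph{run} on a word $\alpha_0\alpha_1\cdots$ is a sequence $q_0q_1\cdots$ with $q_0\in I$ and $(q_j,\alpha_j,q_{j+1})\in T$ for all $j$. It is \emph{accepting} if the largest priority that it sees infinitely often is even. A word is accepted if it has an accepting run, and rejected otherwise. We write $n=|Q|$, and $\delta(S,\sigma)$ for the set of $\sigma$-successors of the states in $S\subseteq Q$.

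As usual, $\Pi$ is an interval of integers with minimum $0$ or $1$. We assume $|\Pi|\geq2$, write $m=\max\Pi$, and let $e\in\{m-1,m\}$ be the largest even element of $\Pi$. A \emph{B\"uchi automaton} has $\Pi=\{1,2\}$, and its transitions of priority $2$ are called accepting. A cycle is \emph{accepting} if it contains an accepting transition. Cycles are non-empty and may repeat states. State-based acceptance occurs only in Section~\ref{sec:state}.

We order priorities by $\cdots\prec5\prec3\prec1\prec0\prec2\prec4\prec\cdots$. Thus, for even $d$,
\[
c\preccurlyeq d\iff c\text{ is odd or }c\leq d,
\qquad\qquad
c\preccurlyeq d+1\iff c\text{ is odd and }c>d.
\]

The \emph{full automaton} $\mathcal P_n^\Pi$ (cf.\ \cite{Yan08,SV14}) has $n$ states, all of them initial. Its letters are the partial functions from $Q\times Q$ to $\Pi$. It has a transition $(p,\sigma,q)$ if $\sigma(p,q)$ is defined, and this value is the priority of the transition.

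\section{Complementing parity automata}

Our construction is assembled from known ideas. Its data structure is essentially that of \cite{SV14}, written as tuples of numbers in the style of progress measures \cite{Jur00}. The ranks come from applying the procedure of \cite{KV01} recursively, tightness comes from \cite{FKV06}, and checking one rank at a time comes from \cite{Sch09}. The task here is to arrange these ideas so that no state is wasted.

The main novelty is the lower bound. From \cite{SV14} we take the idea of associating letters $\beta$ and $\gamma$ with a tree and pumping long blocks of $\gamma$. We use one letter $\beta$ for each possible breakpoint set, and we show that a simple accepting cycle must read all of them. The closest precedent we know is the $\Omega(3^n)$ lower bound for the plain breakpoint construction by Boker, Kupferman, and Rosenberg \cite{BKR10}. Here, such a bound has to be obtained for every ranking, on pairwise disjoint sets of states.

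Subsection~\ref{ssec:rank} introduces the data structure. Subsections~\ref{ssec:con} and~\ref{ssec:cor} give the construction and prove it correct. Subsection~\ref{ssec:low} proves the matching lower bound, and Subsection~\ref{ssec:growth} evaluates it. No result of \cite{SV14} is used in the proofs.

\subsection{Nested rankings \& marked rankings}
\label{ssec:rank}

A \emph{node} is a sequence $u$ of at most $e/2$ positive odd numbers, possibly the empty sequence $\varepsilon$. Its \emph{level} is $\lev(u)=e-2|u|$. A \emph{rank} is a sequence $ua$, where $u$ is a node and $a\geq0$ is even, and where $a=0$ if $\lev(u)=0$. The level of this rank is $\lev(ua)=\lev(u)$. No rank is a proper prefix of another, and we order ranks lexicographically.

A \emph{ranking} is a function $f$ from a non-empty set $\dom f\subseteq Q$ to ranks that satisfies two constraints.
\begin{itemize}
\item[(R1)] If $u$ is a node, $ua$ is a prefix of a value of $f$, and $b<a$ is odd, then $ub$ is a prefix of a value of~$f$.
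\item[(R2)] If $m$ is even, then the largest first entry of a value of $f$ is odd.
\end{itemize}
By (R1), no entry exceeds $2n$, so only finitely many ranks occur in rankings. A ranking is \emph{trivial} if its only value is the one-entry rank $0$. Trivial rankings exist only for odd $m$.

A rank $r$ is \emph{active} in $f$ if $f^{-1}(r)\neq\emptyset$ and $\lev(r)\in\Pi$. The second condition fails only if $\lev(r)=0\notin\Pi$. A \emph{marking} of $f$ is a non-empty set $O\subseteq f^{-1}(r)$ for an active rank $r$, which we call the rank of $O$. If $f$ has no active rank, then $\emptyset$ is its only marking. A \emph{marked ranking} is a pair $(f,O)$ of a ranking and one of its markings. We put $\first(f)=f^{-1}(r)$ for the least active rank $r$, and $\first(f)=\emptyset$ if there is none. The number of markings of $f$ is
\[
w(f)=\max\Big\{1,\sum_{r\text{ active in }f}\big(2^{|f^{-1}(r)|}-1\big)\Big\}.
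\]
Summing over all rankings, on all non-empty subsets of $Q$, we define
\[
N(n,\Pi)=\sum_f w(f)+\begin{cases}2^n&\text{if $m$ is even,}\\1&\text{if $m$ is odd.}\end{cases}
\]
For example, $N(n,\{0,1\})=3^n-2^n+1$, and $N(n,\{1,2\})=3,11,63$ for $n=1,2,3$.

For ranks $r$ and $r'$, let $d$ be the level of the longest node that is a prefix of both, and put
\[
\bd(r,r')=\begin{cases}d&\text{if }r\geq r',\\ d+1&\text{if }r<r'.\end{cases}
\]
A triple $(f,\sigma,g)$ is \emph{consistent} if $\dom g=\delta(\dom f,\sigma)$ and $\pri(p,\sigma,q)\preccurlyeq\bd(f(p),g(q))$ holds for all transitions $(p,\sigma,q)$ with $p\in\dom f$. Consistency traps accepting runs in active ranks.

\begin{lemma}\label{lem:trap}
Let $q_0q_1\cdots$ be an accepting run on $\alpha$. Suppose that, for almost all $j$, $f_j$ is a ranking, $q_j\in\dom f_j$, and $(f_j,\alpha_j,f_{j+1})$ is consistent. Then there is a rank $r$ with $\lev(r)\in\Pi$ such that $f_j(q_j)=r$ and $\pri(q_j,\alpha_j,q_{j+1})\leq\lev(r)$ hold for almost all $j$.
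\end{lemma}

\begin{proof}
Let $c$ be the largest priority that the run sees infinitely often; it is even. Let $u$ be the longest node that is a prefix of almost all $f_j(q_j)$, and let $d=\lev(u)$. Applying consistency to a late transition of priority $c$ gives $c\leq d$. Hence $d\in\Pi$, and almost all priorities of the run are at most $d$.

Let $a_j$ be the entry that follows $u$ in $f_j(q_j)$. If $a_j<a_{j+1}$, then the transition has a priority $\preccurlyeq d+1$, which exceeds $d$. So $a_j$ is eventually non-increasing, and it stabilises at some value $a$. By the maximality of $u$, this value is even. Take $r=ua$.
\end{proof}

\subsection{Construction}
\label{ssec:con}

Given $\mathcal P$, we define a B\"uchi automaton $\mathcal C$ with $N(n,\Pi)$ states. Its states are the marked rankings, the sink $\emptyset$, and, if $m$ is even, the non-empty subsets of $Q$. The \emph{support} of a set $S$ is $S$, and the support of $(f,O)$ is $\dom f$.

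The automaton starts in a \emph{waiting state}.
\begin{itemize}
\item For even $m$, the waiting states are the non-empty subsets of $Q$, and the initial state is $I$.
\item For odd $m$, the waiting states are the marked trivial rankings, and the initial state is $(f,I)$, where $f$ is the trivial ranking with domain $I$.
\end{itemize}
Consider a state with support $S$ and a letter $\sigma$, and let $S'=\delta(S,\sigma)$. There are four kinds of transitions.
\begin{itemize}
\item[(T1)] If $S'=\emptyset$, there is an accepting transition to the sink.
\item[(T2)] If the state is the set $S$ and $S'\neq\emptyset$, there is a non-accepting transition to $S'$.
\item[(T3)] If the state is waiting, there is a non-accepting transition to $(g,\first(g))$ for each non-trivial ranking $g$ with domain $S'$.
\item[(T4)] If the state is $(f,O)$, there is a transition to $(g,O')$ for each ranking $g$ such that $(f,\sigma,g)$ is consistent and $f,g$ are both trivial or both non-trivial. If $O\neq\emptyset$ has rank $r$, let
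\[
O^+=\{q\in g^{-1}(r)\mid \exists p\in O.\ (p,\sigma,q)\in T\text{ and }\pri(p,\sigma,q)\leq\lev(r)\}.
\]
The marking $O'$ is determined as follows.
\begin{itemize}
\item[(a)] If $O\neq\emptyset$ and $O^+\neq\emptyset$, then $O'=O^+$.
\item[(b)] If $O\neq\emptyset$, $O^+=\emptyset$, and $g$ has an active rank above $r$, then $O'=g^{-1}(r')$ for the least such rank $r'$.
\item[(c)] Otherwise, $O'=\first(g)$.
\end{itemize}
The transition is accepting in case (c) only.
\end{itemize}
In every run of $\mathcal C$, the support is the set of states that $\mathcal P$ can reach on the input read so far. Moreover, $\mathcal C$ can remain in waiting states for as long as this set is non-empty. For odd $m$, this holds because every priority is $\preccurlyeq e=\bd(0,0)$.

\subsection{Correctness}
\label{ssec:cor}

We prove the two inclusions in turn.

\begin{lemma}\label{lem:sound}
No word is accepted by both $\mathcal P$ and $\mathcal C$.
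\end{lemma}

\begin{proof}
Suppose that both automata have accepting runs on $\alpha$, and let $q_0q_1\cdots$ be that of $\mathcal P$. The $j$-th support contains $q_j$, so $\mathcal C$ never uses (T1). It uses (T3) at most once, and it cannot use (T2) forever. Thus it eventually uses only (T4), through states $(f_j,O_j)$.

Take the rank $r$ from Lemma~\ref{lem:trap}, and consider times that are late enough for its conclusion to hold. Then $r$ is active in every $f_j$. After an accepting transition, the marking therefore has a rank $\leq r$. While its rank is smaller than $r$, only cases (a) and (b) apply, and the rank cannot pass $r$. Since another accepting transition follows, the marking reaches rank $r$. On its arrival there, $O_j=f_j^{-1}(r)\ni q_j$. By induction, case (a) applies from then on, with $q_j\in O_j$ at every step. So no further accepting transition is taken, a contradiction.
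\end{proof}

\begin{lemma}\label{lem:complete}
Every word rejected by $\mathcal P$ is accepted by $\mathcal C$.
\end{lemma}

\begin{proof}
Let $\mathcal P$ reject $\alpha$, and put $S_0=I$ and $S_{j+1}=\delta(S_j,\alpha_j)$. If some $S_j$ is empty, then $\mathcal C$ accepts by reaching the sink, so assume otherwise.

Let $G$ be the graph with vertex set $V=\{(q,j)\mid q\in S_j\}$ that has an edge from $(p,j)$ to $(q,j+1)$ for each transition $(p,\alpha_j,q)$, with the priority of that transition. We call $S_j\times\{j\}$ the $j$-th \emph{slice}. All vertices are reachable from slice $0$, so no infinite path of $G$ satisfies the parity condition.

\smallskip
\noindent\textbf{Ranking the vertices.}\hspace{1ex}%
Put $V_\varepsilon=V$. Suppose that $V_u$ is defined for a node $u$ of level $d$. For $a=0,1,2,\ldots$, let $G_{u,a}$ be the graph on $V_u\setminus\bigcup_{b<a}V_{ub}$ that retains the edges of $G$ with priority at most $d$. Let $V_{ua}$ be the set of its vertices from which
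\begin{itemize}
\item no infinite path of $G_{u,a}$ starts, if $a$ is even;
\item no path of $G_{u,a}$ with an edge of priority $d$ starts, if $a$ is odd.
\end{itemize}
In both cases, $V_{ua}$ is closed under successors in $G_{u,a}$.

Let $a$ be odd and $G_{u,a}$ non-empty. By the definition of $V_{u(a-1)}$, every vertex of $G_{u,a}$ has a successor in $G_{u,a}$. If $V_{ua}$ were empty, we could build a path in $G_{u,a}$ with infinitely many edges of priority $d$, and it would satisfy the parity condition. So $V_{ua}$ is non-empty, and it contains an infinite path whose priorities are all smaller than $d$. In particular,
\begin{equation}\label{eq:meet}
\text{if $a$ is odd and $G_{u,a}$ is non-empty, then $V_{ua}$ meets almost all slices.}
\end{equation}
Slices have at most $n$ vertices, so there are at most $n$ such $a$. Hence finitely many sets $V_{ua}$ partition $V_u$. For $d=0$ there is no such $a$, as priorities are non-negative, and so $V_u=V_{u0}$. For $d\geq2$, we continue recursively with the nodes $ua$ for odd $a$.

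Each vertex $(q,j)$ now lies in $V_r$ for exactly one rank $r$, and we put $f_j(q)=r$.

\smallskip
\noindent\textbf{Almost all $f_j$ are rankings.}\hspace{1ex}%
Constraint (R1) holds for large $j$ by \eqref{eq:meet}. For (R2), let $m$ be even, so that $G_{\varepsilon,0}=G$. Let $a$ be maximal with $V_a\neq\emptyset$. If $a$ is odd, we are done by \eqref{eq:meet}. Suppose that $a$ is even. By closure under successors, no edge leads from a set $V_b$ with $b<a$ into $V_a$. So each vertex of $V_a$ is reachable from slice $0$ within $V_a$. As $V_a$ contains no infinite path, it is finite by K\"onig's lemma. Thus $a>0$, and by \eqref{eq:meet} the largest first entry of $f_j$ is $a-1$ for large $j$.

\smallskip
\noindent\textbf{Consistency.}\hspace{1ex}%
Consider an edge of priority $c$ from $V_r$ to $V_{r'}$. Let $u$ be the longest node that is a prefix of both $r$ and $r'$, let $d=\lev(u)$, and let $a$ and $a'$ be the entries of $r$ and $r'$ that follow $u$.

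Suppose that $c$ is even and $c>d$. Then $c=\lev(u')$ for a prefix $u'b$ of $u$, where $b$ is odd. The edge lies inside $V_{u'b}$, contrary to the definition of this set. So $c\preccurlyeq d$.

If $r<r'$, then $a<a'$. In this case $c\leq d$ is impossible, because $V_{ua}$ is closed under successors in $G_{u,a}$. Hence $c$ is odd and $c>d$, that is, $c\preccurlyeq d+1$.

\smallskip
\noindent\textbf{The run.}\hspace{1ex}%
If $V_0=V$, then all $f_j$ are trivial and $m$ is odd, and $\mathcal C$ follows the $f_j$ from its initial state using (T4). Otherwise, almost all $f_j$ are non-trivial by \eqref{eq:meet}. Then $\mathcal C$ waits long enough, uses (T3), and follows the $f_j$ using (T4).

Suppose that case (c) occurs only finitely often in this run. Case (b) increases the rank of the marking, so eventually only case (a) occurs, at a fixed rank $ua$. Each marked state then has a marked predecessor along an edge of $G_{u,a}$. By K\"onig's lemma, $G_{u,a}$ has an infinite path inside $V_{ua}$. This contradicts the definition of $V_{ua}$, as $a$ is even.
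\end{proof}

\begin{corollary}\label{cor:upper}
The automaton $\mathcal C$ has $N(n,\Pi)$ states and accepts exactly the words rejected by $\mathcal P$.\qed
\end{corollary}

\subsection{Lower bound and tightness}
\label{ssec:low}

Let $\mathcal B$ be a B\"uchi automaton with $h$ states that accepts exactly the words rejected by $\mathcal P=\mathcal P_n^\Pi$. We will find $w(f)$ states of $\mathcal B$ for each ranking $f$, and then the remaining $2^n$ states or the sink.

For $S\subseteq Q$, let $\iota_S$ be the letter that maps the pairs in $Q\times S$ to $e$ and is undefined elsewhere. Now fix a ranking $f$ with domain $S$, and write $E_r=f^{-1}(r)$ for its active ranks $r$. Any choice of relations $\Delta_r\subseteq E_r\times E_r$, one for each active rank, determines a letter $\sigma$ by
\[
\sigma(p,q)=\begin{cases}
e&\text{if }p=q\notin S,\\
\bd(f(p),f(q))&\text{if }p,q\in S\text{ and }f(p)\neq f(q),\\
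\lev(r)&\text{if }f(p)=f(q)=r,\ r\text{ is active, and }(p,q)\in\Delta_r,\\
\lev(r)+1&\text{for all other pairs with }f(p)=f(q)=r.
\end{cases}
\]
The letter is undefined on the remaining pairs, and wherever this formula gives $m+1$. All other values lie in $\Pi$, because different ranks branch at a node of level at least $2$.

Every such letter has the following properties. In (P1) and (P2), $u$ is a node of level $d\geq2$, and $f(p)$ and $f(q)$ begin with $ua$ and $ub$, respectively.
\begin{itemize}
\item[(P1)] If $a>b$, then $\sigma(p,q)=d$.
\item[(P2)] If $a=b$ is odd, then $\sigma(p,q)$ is defined and smaller than $d$.
\item[(P3)] We have $\delta(S,\sigma)=S$, and $(f,\sigma,f)$ is consistent.
\end{itemize}
To see $\delta(S,\sigma)=S$, note that $\sigma$ is defined on all of $S\times S$ if $m$ is odd. If $m$ is even, then a state with the largest first entry has transitions to all of $S$, by (R2), (P1), and (P2).

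Let $\gamma_f$ be the letter in which every $\Delta_r$ is the identity on $E_r$. For each active rank $r$, list the non-empty subsets of $E_r$ by non-increasing size as $E_r=O_1,O_2,\ldots,O_k$, and put $O_{k+1}=\emptyset$. Let $\beta_{f,O_i}$ be the letter with
\[
\Delta_r=(O_i\times O_{i+1})\ \cup\ \big((E_r\setminus O_i)\times E_r\big),
\]
in which $\Delta_{r'}$ is the identity for all other active ranks $r'$. If $f$ has no active rank, put $\beta_{f,\emptyset}=\gamma_f$. Let $\Gamma_f$ consist of $\gamma_f$ and the letters $\beta_{f,O}$ for all markings $O$. By (P3), the set of states that $\mathcal P$ reaches on any word in $\iota_S\Gamma_f^*$ is exactly $S$.

Finally, enumerate all markings of $f$ as $O^1,\ldots,O^{w(f)}$, rank by rank, using the above list within each rank. Put
\[
\alpha^f=\iota_S\big(\gamma_f^h\,\beta_{f,O^1}\;\gamma_f^h\,\beta_{f,O^2}\cdots\gamma_f^h\,\beta_{f,O^{w(f)}}\big)^\omega.
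\]
This word is rejected, but none of its letters $\beta_{f,O}$ with $O\neq\emptyset$ can be dispensed with.

\begin{lemma}\label{lem:words}
\begin{enumerate}
\item[(i)] $\mathcal P$ rejects $\alpha^f$.
\item[(ii)] Let $O\neq\emptyset$ be a marking of $f$, and let $x\in\iota_S\Gamma_f^*$. If $z$ is an infinite word over $\gamma_f$ and the letters $\beta_{f,O'}$ with $O'\neq O$, then $\mathcal P$ accepts $xz$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By (P3) and Lemma~\ref{lem:trap}, an accepting run would eventually stay in one active rank $r$ and follow the relations $\Delta_r$ of the letters it reads. Consider a later pass through the list $O_1,\ldots,O_k$ of this rank. The run is in $O_1=E_r$ before the pass. The letter $\gamma_f$ does not move it, and $\beta_{f,O_i}$ takes it from $O_i$ to $O_{i+1}$. It would therefore arrive in $O_{k+1}=\emptyset$.

(ii) Let $O=O_i$ in the list of rank $r$. Let $X_j$ be the set of states reached from $E_r$ by following the relations $\Delta_r$ of the first $j$ letters of $z$. We claim that $X_j\in\{O_1,\ldots,O_i\}$ for all $j$.

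We have $X_0=O_1$. Suppose that $X_j=O_a$ with $a\leq i$. If the relation $\Delta_r$ of the next letter is the identity, then $X_{j+1}=X_j$. Otherwise, the next letter is $\beta_{f,O_b}$ for some $b\neq i$. If $O_a\not\subseteq O_b$, then $X_{j+1}=E_r=O_1$. If $O_a\subseteq O_b$, then $b\leq a$ by the order of the list. Hence $b<i$, and $X_{j+1}=O_{b+1}$ with $b+1\leq i$.

So no $X_j$ is empty. K\"onig's lemma gives an infinite path on $z$ that starts in $E_r$ and has only the even priority $\lev(r)$. Its first state is reachable on $x$.
\end{proof}

Call a state $s$ of $\mathcal B$ an \emph{$f$-anchor} if
\begin{itemize}
\item[(A1)] $s$ is reachable from an initial state on a word $x_f\in\iota_S\Gamma_f^*$,
\item[(A2)] there is a cycle at $s$ on a word $y_f\in\gamma_f^+$, and
\item[(A3)] there is an accepting cycle at $s$ on a word $z_f\in\Gamma_f^+$.
\end{itemize}

\begin{lemma}\label{lem:many}
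There are at least $w(f)$ different $f$-anchors.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:words}(i), $\mathcal B$ has an accepting run on $\alpha^f$. While it reads a block $\gamma_f^h$, this run repeats a state. In each block, we cut the run at one occurrence of a repeated state. The states at the cuts satisfy (A1) and (A2). The part of the run between two consecutive cuts, which we call a \emph{piece}, reads a word in $\gamma_f^*\beta_{f,O}\gamma_f^*$ for a single marking $O$.

Some state occurs at infinitely many cuts, so some concatenation of pieces is an accepting cycle. Among all accepting cycles that are concatenations of pieces, in any order, choose one with the least number $t$ of pieces. These $t$ pieces start in different states. Otherwise, the cycle would split into two cycles with fewer pieces, one of which is accepting. The $t$ starting states satisfy (A3), so they are $f$-anchors.

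Let $z$ be the word read by the cycle, and let $x\in\iota_S\Gamma_f^*$ lead to its first state. Then $\mathcal B$ accepts $xz^\omega$. If $t<w(f)$, then some non-empty marking belongs to none of the $t$ pieces, and $\mathcal P$ also accepts $xz^\omega$ by Lemma~\ref{lem:words}(ii). Hence $t\geq w(f)$.
\end{proof}

\begin{lemma}\label{lem:disjoint}
No state is both an $f$-anchor and a $g$-anchor for rankings $f\neq g$.
\end{lemma}

\begin{proofidea}
At a common anchor, $\mathcal B$ can alternate between a cycle for $f$ and a cycle for $g$. At a topmost node where the rankings disagree, $\mathcal P$ can use one ranking to undo a descent in the other, or to supply an even priority that the other lacks.
\end{proofidea}

\begin{proof}
Suppose that there is a common anchor, with words $x_f,y_f,z_f$ and $x_g,y_g,z_g$ as in (A1)--(A3). Then $\mathcal B$ accepts $x_fz_g^\omega$. If there were a state in $\dom f\setminus\dom g$, then $\mathcal P$ could reach it on $x_f$ and stay there with priority $e$. So $\dom f\subseteq\dom g$, and the domains are equal by symmetry.

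Among the states $q$ with $f(q)\neq g(q)$, choose one for which the longest common prefix $u$ of $f(q)$ and $g(q)$ is shortest. Then $u$ is a node of some level $d\geq2$. By minimality, $u$ is a prefix of $f(p)$ if, and only if, it is a prefix of $g(p)$. For the states $p$ with this property, let $a(p)$ and $b(p)$ be the entries that follow $u$ in $f(p)$ and $g(p)$. The functions $a$ and $b$ differ.

The automaton $\mathcal B$ accepts $x_f(y_fz_g)^\omega$, and likewise with $f$ and $g$ exchanged. For a contradiction it therefore suffices, up to this exchange, to find a cycle of $\mathcal P$ on $y_fz_g$ within $\dom f$ whose largest priority is $d$.

\smallskip
\noindent\textbf{First case.}\hspace{1ex}%
For some $p$, the numbers $a(p)$ and $b(p)$ have different parity. Without loss of generality, $a(p)$ is even. Then $f(p)$ is an active rank of level $d$, so $\gamma_f(p,p)=d$. By (P2), $\mathcal P$ can stay at $p$ on $z_g$ with priorities smaller than $d$. Staying at $p$ throughout gives the required cycle.

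\smallskip
\noindent\textbf{Second case.}\hspace{1ex}%
The parities of $a(p)$ and $b(p)$ agree for all $p$. Choose $q$ with $a(q)\neq b(q)$ such that $c=\min\{a(q),b(q)\}$ is least. Without loss of generality, $a(q)=c$, and so $b(q)\geq c+2$. Let $c'$ be the odd element of $\{c,c+1\}$. By (R1) for $g$, there is a state $p$ with $b(p)=c'$. Then $a(p)$ is odd, and $a(p)\geq c$ by the choice of $q$. Hence $a(p)>a(q)$, or $a(p)=a(q)$ is odd.

On $y_f$, stay at $p$, and move to $q$ with the last letter. By (P1) and (P2), all these transitions exist and have priority at most $d$. On $z_g$, move from $q$ to $p$ with the first letter. This transition has priority $d$, because $b(q)>b(p)$. Then stay at $p$, with priorities smaller than $d$. This gives the required cycle.
\end{proof}

It remains to account for the states of $\mathcal C$ that are sets.

\begin{lemma}\label{lem:sets}
There are pairwise different states $s_S$ of $\mathcal B$, for $S\subseteq Q$, such that $s_\emptyset$ is not an anchor for any ranking. If $m$ is even, then no $s_S$ is an anchor.
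\end{lemma}

\begin{proof}
Let $\tau_S$ map the pairs $(p,p)$ with $p\notin S$ to $e$. Let $\kappa_S$ map these pairs and the pairs in $S\times S$ to $e$. Both letters are undefined elsewhere. As $\mathcal P$ has no run on $\iota_S\kappa_S^h\tau_S^\omega$, the automaton $\mathcal B$ has an accepting run on this word. Let $s_S$ be a state that this run repeats while reading $\kappa_S^h$. Then
\begin{itemize}
\item $s_S$ is reachable on a word $x_S\in\iota_S\kappa_S^*$, on which $\mathcal P$ reaches exactly $S$;
\item there is a cycle at $s_S$ on a word $y_S\in\kappa_S^+$;
\item from $s_S$, $\mathcal B$ accepts a word $v_S\in\kappa_S^*\tau_S^\omega$, which $\mathcal P$ accepts from every state outside $S$.
\end{itemize}
If $s_S=s_{S'}$, then $\mathcal B$ accepts $x_{S'}v_S$, so $S'\subseteq S$. By symmetry, $S=S'$.

Suppose that $s_S$ is an $f$-anchor. Then $\mathcal B$ accepts $x_fv_S$ and $x_Sz_f^\omega$. The former gives $\dom f\subseteq S$, and the latter gives $S\subseteq\dom f$. Hence $S=\dom f\neq\emptyset$. Moreover, $\mathcal B$ accepts $x_S(z_fy_S)^\omega$. By (P3), $\mathcal P$ has a path on $z_f$ from some $p\in S$ to some $q\in S$, and it can return from $q$ to $p$ on $y_S$ with priority $e$. If $m$ is even, then $e$ is the largest priority, so $\mathcal P$ accepts this word too, a contradiction.
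\end{proof}

\begin{theorem}\label{thm:exact}
Let $n\geq1$ and $|\Pi|\geq2$. The complement of the language of any parity automaton with $n$ states and priorities in $\Pi$ is recognised by a B\"uchi automaton with $N(n,\Pi)$ states. For $\mathcal P_n^\Pi$, it is not recognised by any B\"uchi automaton with fewer states.
\end{theorem}

\begin{proof}
The upper bound is Corollary~\ref{cor:upper}. By Lemmas~\ref{lem:many} and~\ref{lem:disjoint}, $\mathcal B$ has at least $\sum_fw(f)$ anchors. Lemma~\ref{lem:sets} provides $2^n$ further states if $m$ is even, and one further state if $m$ is odd.
\end{proof}

All words used in the lower bound begin with a letter $\iota_S$. The theorem therefore also holds if automata are required to have a single initial state.

\subsection{Growth of the bound}
\label{ssec:growth}

We use exponential generating functions, in which $x$ marks states and $y$ abbreviates $\exp(x)$. We need the following standard fact \cite[Section IV.5]{FS09}. Suppose that $A(x)$ is analytic in a neighbourhood of the disc $|x|\leq\rho$, except for a pole at $\rho>0$, where $A(x)\sim C(1-x/\rho)^{-k}$. Then
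\begin{equation}\label{eq:pole}
[x^n]A(x)=C\binom{n+k-1}{k-1}\rho^{-n}\,\big(1+O(1/n)\big).
\end{equation}

\begin{theorem}\label{thm:growth}
Fix $\Pi$ with $e\geq2$, and let $\rho_e=-\ln\big(2\cos\frac{\pi}{e+3}-1\big)$. There is a constant $c_\Pi>0$ such that
\[
N(n,\Pi)=\big(c_\Pi+O(1/n)\big)\,(n+1)!\,\rho_e^{-n}.
\]
\end{theorem}

\begin{proof}
Consider an assignment of ranks below a node $u$ of level $d$ to a possibly empty set, subject to (R1) at $u$ and its descendants. Call it a \emph{$d$-arrangement}. It is a sequence $R_0,P_1,R_1,\ldots,P_k,R_k$ of disjoint sets. Here, $R_i$ holds the states of rank $u(2i)$ and may be empty. The set $P_i$ holds the states below $u(2i-1)$; it is non-empty and carries a $(d-2)$-arrangement. For $d=0$ we have $k=0$. The generating functions $F_d$ of $d$-arrangements thus satisfy
\[
F_0=y,\qquad F_d=\frac{y}{1-U_d},\qquad\text{where }U_d=y(F_{d-2}-1).
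\]
Let $M_d$ count $d$-arrangements together with a non-empty marking. Then $M_0=y(y-1)$ if $0\in\Pi$, and $M_0=0$ otherwise. For $d\geq2$, cutting the sequence at the set $R_i$ or $P_i$ that contains the marking gives
\[
M_d=(F_d/y)^2\,y(y-1)+F_d^2M_{d-2}=F_d^2\,(1-1/y+M_{d-2}).
\]

If $m$ is odd, then marked rankings with a non-empty marking are counted by $yM_e$, where $y$ accounts for the states outside the domain. If $m$ is even, then (R2) requires the last set $R_k$ at the root to be empty. We can use this set to hold the states outside the domain instead, provided that it is not marked. The generating function is then $M_e-(y-1)F_e$. In both cases, the number of the remaining states of $\mathcal C$ is at most $2^n+n![x^n]\,yF_e$.

We locate the poles by induction on $d$, putting $\rho_0=\infty$. The series $U_d$ has non-negative coefficients, no constant term, and a positive linear term. It is analytic for $|x|<\rho_{d-2}$ and tends to infinity as $x\uparrow\rho_{d-2}$. So there is a unique $\rho_d\in(0,\rho_{d-2})$ with $U_d(\rho_d)=1$. This is a simple root of $1-U_d$. By the triangle inequality and the positive linear term, it is the only root with $|x|\leq\rho_d$. Hence $F_d$ has a simple pole at $\rho_d$. As $1-1/y+M_{d-2}$ is analytic and positive there, $M_d$ has a double pole. Neither function has another singularity with $|x|\leq\rho_d$. Now \eqref{eq:pole} gives the asymptotic formula, and it remains to compute $\rho_d$.

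For $x>0$, define $\theta\in(0,\pi/3)$ by $2\cos\theta=1+1/y$, so that $\theta$ increases with $x$. Then $F_0=1/(2\cos\theta-1)$ and $F_d=1/(2\cos\theta-F_{d-2})$. The identity $2\cos\theta\cos t=\cos(t+\theta)+\cos(t-\theta)$ gives, by induction,
\[
F_d=\frac{\cos\big((d+1)\theta/2\big)}{\cos\big((d+3)\theta/2\big)}.
\]
For $d\geq2$, the first pole is at $\theta=\pi/(d+3)$, where $1/y=2\cos\frac{\pi}{d+3}-1$.
\end{proof}

The full flattened nested history trees of \cite{SV14} are the $e$-arrangements of $Q$, except that the one with $k=0$ is omitted for even $m$. In their terminology, $R_k$ holds the recurrent states of a stepchild, and $P_i$ and $R_{i-1}$ hold the pure and the recurrent states of its $i$-th natural child. As $F_e$ has a simple pole, there are $\Theta(n!\,\rho_e^{-n})$ such trees. For fixed $\Pi$, Theorem~\ref{thm:exact} thus raises the previous lower bound by a factor $\Theta(n)$.

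\section{Complementing state-based B\"uchi automata}
\label{sec:state}

A \emph{state-based} B\"uchi automaton has a set of final states, and a run is accepting if it visits this set infinitely often. Giving priority $2$ to the transitions that leave final states, and priority $1$ to all others, yields an equivalent B\"uchi automaton on the same states.

In this section, $\Pi=\{1,2\}$, $\varphi=(1+\sqrt5)/2$, and $\rho=\rho_2=\ln\varphi$. We identify each rank with its first entry. Rankings are then the tight rankings of \cite{FKV06}, and the active ranks are their even values.

Fix a state $q_*\in Q$. Call a ranking $f$ \emph{admissible} if $q_*\in\dom f$ and $f(q_*)$ is even. Let $K_n$ be the number of marked rankings $(f,O)$ where $f$ is admissible, $O\neq\emptyset$, and $q_*\notin O$. We show that $K_n$ is a lower bound and, up to lower order terms, also an upper bound.

\begin{lemma}\label{lem:stateup}
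We have
\[
K_n=\big(1+O(1/n)\big)\frac{(n+1)!}{(2+\varphi)^3\rho^{\,n+2}}.
\]
Every state-based B\"uchi automaton with $n$ states has a state-based complement automaton with at most $K_n+O(n!\,\rho^{-n})$ states.
\end{lemma}

\begin{proof}
If there is no final state, one state suffices for the complement. Otherwise, assume that $q_*$ is final and make two changes to $\mathcal C$.

First, delete all states whose ranking gives $q_*$ an odd rank. The run built in Lemma~\ref{lem:complete} does not use them. Indeed, for odd $a$, a vertex in $V_a$ has an outgoing edge in $G_{\varepsilon,a}$, and this edge does not have priority $2$.

Second, allow the empty marking for every ranking. In case (c) of (T4), put $O'=\emptyset$ if $O\neq\emptyset$, and $O'=\first(g)$ if $O=\emptyset$. Declare the sink and the states $(f,\emptyset)$ final. A run of (T4) transitions now visits final states infinitely often if, and only if, case (c) occurs infinitely often. The proof of Lemma~\ref{lem:sound} applies with the transitions that leave final states in the role of accepting transitions. The proof of Lemma~\ref{lem:complete} is unchanged.

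We count with generating functions in which $x$ marks the $n-1$ states other than $q_*$. Let $U=y(y-1)$. Rankings of subsets of these states with $k$ odd ranks are counted by $yU^k$. There are $k$ even ranks available for $q_*$, and $k$ for the marking. Choosing a non-empty marking that avoids $q_*$ within a given rank contributes a factor $y-1$. Thus $K_n$ is $(n-1)!$ times the coefficient of $x^{n-1}$ in
\[
\sum_{k\geq1}k^2(y-1)\,yU^k=\frac{U^2(1+U)}{(1-U)^3}.
\]
The only root of $1-U$ with $|x|\leq\rho$ is $\rho$, and $U'(\rho)=2\varphi^2-\varphi=2+\varphi$. Applying \eqref{eq:pole} to this triple pole, with $C=2/((2+\varphi)\rho)^3$, gives the formula for $K_n$.

Every other state $(f,O)$ has $q_*\notin\dom f$, or is admissible with $O=\emptyset$, or has $q_*\in O$. These three classes are counted by
\[
\sum_{k\geq1}\big(1+k(y-1)\big)yU^k,\qquad\sum_{k\geq1}kyU^k,\qquad\sum_{k\geq1}ky^2U^k.
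\]
Each has a pole of order two at $\rho$, and so contributes $O(n!\,\rho^{-n})$ states. The $2^n$ subsets are absorbed by this term.
\end{proof}

Let $\mathcal A_n$ be the state-based automaton with states $Q$, all initial, and the single final state $q_*$. Its letters are the binary relations on $Q$, and $(p,\sigma,q)$ is a transition if $(p,q)\in\sigma$. Following Yan \cite{Yan08}, we simulate accepting transitions by detours through $q_*$. Unlike in his proof, $q_*$ also carries a rank of its own. This gains one factor of order $n$, and the markings gain the other.

\begin{lemma}\label{lem:statelow}
Every B\"uchi automaton, state-based or not, for the complement of the language of $\mathcal A_n$ has at least $K_n$ states.
\end{lemma}

\begin{proof}
\textbf{Restricting the letters.}\hspace{1ex}%
Consider the admissible rankings $f$ that have a non-empty marking avoiding $q_*$. For these, repeat the definitions of Subsection~\ref{ssec:low} with $E_r=f^{-1}(r)\setminus\{q_*\}$, using only the non-empty subsets of these sets as markings. The sum of the resulting numbers $w(f)$ is $K_n$. Let $\Gamma$ be the union of the resulting alphabets $\Gamma_f$.

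Properties (P1)--(P3) and the proofs of Lemmas~\ref{lem:words} and~\ref{lem:many} are unaffected. The proof of Lemma~\ref{lem:disjoint} uses the identity relations of $\gamma_f$ only in its first case. There $p\neq q_*$, because $q_*$ has an even rank in both rankings. Moreover, these proofs involve only words in the sets $\iota_S\Gamma^\omega$. Hence every B\"uchi automaton that accepts, among these words, exactly those rejected by $\mathcal P_n^{\{1,2\}}$ has at least $K_n$ states.

\smallskip
\noindent\textbf{Simulating the letters.}\hspace{1ex}%
For each $\sigma\in\Gamma$, fix an $f$ with $\sigma\in\Gamma_f$, and let $S=\dom f$. Explicitly, $\sigma(p,q)=1$ if $f(p)=f(q)$ is odd. We have $\sigma(p,q)=2$ if $f(p)>f(q)$, if $(p,q)$ is in some $\Delta_r$, or if $p=q\notin S$. Otherwise, $\sigma(p,q)$ is undefined.

Let $Q'=Q\setminus\{q_*\}$, and let $\id$ be the identity on $Q'$. For $p\in Q'$, let $J(p)=\{q\in Q'\mid\gamma_f(p,q)=2\}$. This set consists of the states in $Q'$ of lower rank than $p$, together with $p$ itself unless $p$ has an odd rank. Let $D$ be the concatenation, over all $p\in Q'$, of the two-letter words
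\[
\big(\id\cup\{(p,q_*)\}\big)\ \big(\id\cup(\{q_*\}\times J(p))\big).
\]
On $D$, a path can stay where it is, or take detours from a state $p$ through $q_*$ into $J(p)$. Let $\sigma'$ be the set of pairs in $Q'\times Q'$ on which $\sigma$ is defined. We define the word
\[
\eta(\sigma)=\big(\id\cup\{(q_*,q)\mid f(q)<f(q_*)\}\big)\ \,D\ \,\sigma'\ \,D\ \,\big(\id\cup\{(p,q_*)\mid f(p)>f(q_*)\}\big).
\]
We claim that $\mathcal A_n$ has a path from $p$ to $q$ on $\eta(\sigma)$ if, and only if, $\sigma(p,q)$ is defined. We also claim that it has such a path visiting $q_*$, end points included, if, and only if, $\sigma(p,q)=2$.

Suppose that $\sigma(p,q)$ is defined.
\begin{itemize}
\item If $p,q\in Q'$, the path moves from $p$ to $q$ on $\sigma'$. Suppose in addition that $\sigma(p,q)=2$. If $p$ does not have an odd rank, add a detour from $p$ to $p$ in the first $D$. If $p$ has an odd rank, stay at $p$ on $\sigma'$ instead, and take a detour to $q$ in the second $D$.
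\item If $p=q_*$, then $f(q)<f(q_*)$. Move to a state of the odd rank $f(q_*)-1$ with the first letter, and from there to $q$ on $\sigma'$.
\item If $q=q_*$, then $f(p)>f(q_*)$. Move to a state of the odd rank $f(q_*)+1$ on $\sigma'$, and from there to $q_*$ with the last letter.
\end{itemize}
The states of odd rank used here exist by (R1) and (R2).

Conversely, consider a path from $p$ to $q$ on $\eta(\sigma)$. If $p\notin S$, then $q=p$ and $\sigma(p,q)=2$. If $p\in S$, then the path remains in $S$, and its rank does not increase when each detour is viewed as one step. If the rank decreases, then $\sigma(p,q)=2$. Otherwise $p,q\in Q'$, and only $\sigma'$ can change the state, so $\sigma(p,q)$ is defined. In this case a detour is possible only at an even rank, where $\sigma(p,q)=2$. This proves both claims.

\smallskip
\noindent\textbf{Transferring the bound.}\hspace{1ex}%
Put $\eta(\iota_S)=Q\times S$, and extend $\eta$ to words. By the claims, $\mathcal P_n^{\{1,2\}}$ accepts a word $\alpha\in\iota_S\Gamma^\omega$ if, and only if, $\mathcal A_n$ accepts $\eta(\alpha)$.

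Let $\mathcal B'$ be a complement automaton for $\mathcal A_n$, viewed with acceptance on transitions. Define $\mathcal B$ with the same states and initial states. It has a transition $(s,\sigma,s')$ if $\mathcal B'$ has a path from $s$ to $s'$ on $\eta(\sigma)$. This transition is accepting if some such path contains an accepting transition. Then $\mathcal B$ accepts $\alpha$ if, and only if, $\mathcal B'$ accepts $\eta(\alpha)$. By the first part of the proof, $\mathcal B$ has at least $K_n$ states, and hence so has $\mathcal B'$.
\end{proof}

Lemmas~\ref{lem:stateup} and~\ref{lem:statelow} together give the following.

\begin{theorem}\label{thm:state}
The worst-case number of states needed to complement a state-based B\"uchi automaton with $n$ states to a state-based B\"uchi automaton is
\[
\big(1+O(1/n)\big)\,\frac{(n+1)!}{(2+\varphi)^3\,(\ln\varphi)^{n+2}}.
\]
The same holds if the complement automaton may have its acceptance condition on transitions.\qed
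\end{theorem}

Tight rankings have the generating function $U/(1-U)$, so \eqref{eq:pole} gives $\tight(n)\sim n!/\big((2+\varphi)\rho^{n+1}\big)$. In the terms of \cite{Sch09}, the cost of B\"uchi complementation is therefore asymptotic to $\tight(n+1)/(2+\varphi)^2$.

\end{document}
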